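\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\Het}{H^1_{\text{\rm\'et}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Par}{Par}

\begin{document}

\title{On the Grothendieck--Serre conjecture for principal $G$-bundles
over singular varieties resolved by pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panin reduced the Grothendieck--Serre conjecture for semi-local rings of
smooth varieties to the case of simply connected groups. We extend both the
simply connected case and the reduction to a class of singular normal
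varieties over an arbitrary field. The class contains all varieties smooth
over a toric surface singularity, over a split Du Val singularity of type
$A_n$, $D_n$, $E_6$ or $E_7$, or over the cone of $2\times n$ matrices of
rank at most one. The group schemes need not be constant or isotropic.

Over a semi-local ring of such a variety, a rationally trivial principal
bundle under a semi-simple simply connected group scheme is trivial. For
reductive group schemes this is false. We show that a rationally trivial
bundle is then determined by a divisor class on the resolution, with
coefficients in the algebraic fundamental group.
\end{abstract}

\section{Introduction}

Reductive and semi-simple group schemes are understood as in
\cite[Exp.~XIX, 2.7]{DG}, so their geometric fibres are connected. Groups act
on principal bundles from the right. A variety is an integral
quasi-projective scheme over a field $k$. A semi-local ring of a variety is
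its semi-local ring at finitely many points, not necessarily closed.

Let $\OO$ be a regular semi-local domain with fraction field $K$, and let $G$
be a reductive $\OO$-group scheme. The Grothendieck--Serre conjecture
predicts that the map
$$\Het(\OO,G)\to \Het(K,G)$$
has trivial kernel. The main theorem of Panin's paper \cite{Pa1} deduces this
from the semi-simple simply connected case when $\OO$ is a semi-local ring of
a smooth variety over an infinite field. The conjecture was then proved for
regular rings containing a field by Fedorov and Panin \cite{FP,Pa2}.
\v{C}esnavi\v{c}ius and Fedorov \cite{CF} extended the reduction to
unramified regular rings, and Liu \cite{Li} proved the conjecture for these
rings. For ramified regular rings see \cite{Gu2,Tu}.

All these results assume regularity. Here we replace it by the following
condition.

\begin{defn}\label{DefPencil}
A \emph{pencil modification} of a normal variety $X$ is the blow-up $X'\to X$
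of a non-zero coherent ideal, locally generated by two elements, such that
$X'$ is normal and the non-smooth locus of $X'$ is finite over $X$.
A \emph{pencil resolution} is a finite, possibly empty, chain of pencil
modifications $\widetilde X=X_n\to\dots\to X_0=X$ with $\widetilde X$ smooth
over $k$.
\end{defn}

Section \ref{SectExamples} gives singular examples of every dimension at
least two, including those named in the abstract.

\begin{thm}\label{MainSC}
Let $k$ be a field and let $X$ be a normal $k$-variety with a pencil
resolution. Let $\OO$ be a semi-local ring of $X$, let $K=k(X)$, and let $G$
be a semi-simple simply connected $\OO$-group scheme. Then the map
$$\Het(\OO,G)\to \Het(K,G)$$
is injective.
\end{thm}

On these rings the implication proved in \cite{Pa1} fails as it stands: there
are non-trivial $\mathrm{PGL}_m$-bundles which are trivial over $K$. To state
its replacement, put $\widetilde\XX=\widetilde X\times_X\Spec\OO$. Let $G$ be
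a reductive $\OO$-group scheme. Write $\pi_1(G)$ for its algebraic
fundamental group, the locally constant sheaf of cocharacters modulo coroots.
A rational section $\alpha$ of a principal $G$-bundle has a divisor
$\dv(\alpha)$ on $\widetilde\XX$ with coefficients in $\pi_1(G)$; see Section
\ref{SectReductive}. Define the abelian group
$$\Cl_G(\widetilde\XX)=\operatorname{coker}\Big[\,G(K)\xrightarrow{\ \dv\ }
\bigoplus_{v\in\widetilde\XX^{(1)}}\pi_1(G)(k(v))\,\Big].$$

\begin{thm}\label{MainRed}
Let $X$, $\OO$, $K$ be as in Theorem \ref{MainSC} and let $G$ be any
reductive $\OO$-group scheme. Sending a bundle to the divisor class of a
rational section gives an injection
$$\ker\big[\Het(\OO,G)\to\Het(K,G)\big]\hookrightarrow
\Cl_G(\widetilde\XX).$$
\end{thm}

When $\widetilde X=X$ is smooth, the two purity theorems of \cite{Pa1} serve
to remove this obstruction. For singular $X$ it can be non-zero.

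Both theorems come from a descent statement, which also controls
$R$-equivalence. Let $RG(K)$ be the subgroup of $G(K)$ consisting of the
elements $c(a)^{-1}c(b)$, where $c:\Pro^1_K\dashrightarrow G_K$ is a rational
map defined at $a,b\in\Pro^1(K)$. Say that $X$ has \emph{property $(*)$} if
\begin{equation}\tag{$*$}
E(K)=E(\OO)\cdot RG(K)
\end{equation}
for every semi-local ring $\OO$ of $X$, every semi-simple simply connected
$\OO$-group scheme $G$ and every principal $G$-bundle $E$ over $\OO$.

\begin{thm}[Theorem A]\label{TheoremA}
Let $k$ be infinite and let $X'\to X$ be a pencil modification of a normal
$k$-variety. If $X'$ has property $(*)$, then so does $X$.
\end{thm}

Over a semi-local ring $\OO$ of $X$, the scheme $X'$ is a closed subscheme of
$\Pro^1_\OO$. We move the poles of a rational section on $X'$ until they are
described by products of unipotent elements. Such products can be lifted from
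$X'$ to $\Pro^1_\OO$. This extends the bundle to the projective line, where a
theorem of Horrocks type shows that it is trivial.

Several tools are borrowed. Section \ref{SectTriples} follows the method of
nice triples of \cite{PSV,Pa1}, with one more general position condition. The
modification along an \'etale divisor in Section \ref{SectLine} is that of
\cite{FP}. In Section \ref{SectMoving} we restrict a family to the graph of a
high power of a function and apply Quillen's dilation argument \cite{Qu};
this idea is taken from Liu \cite[\S3]{Li}. Finite fields are handled by a
trick of Panin \cite{Pa2}. For $R$-equivalence over regular rings compare
Gille and Stavrova \cite{GS}.

We do not reach all split rational singularities. The double point $E_8$ and
singularities that need resolutions with fibres of dimension greater than one
are not covered. Neither is mixed characteristic.

The paper is arranged as follows. Sections \ref{SectElem}--\ref{SectLine}
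contain preliminary statements, and Section \ref{SectTriples} treats smooth
varieties. Theorem A is proved in Sections \ref{SectMoving} and
\ref{SectProofA}. Theorems \ref{MainSC} and \ref{MainRed} are deduced in
Sections \ref{SectProofSC} and \ref{SectReductive}. The last section contains
examples.

\section{Elementary poles}\label{SectElem}

\emph{In Sections \ref{SectElem}--\ref{SectProofSC} the group scheme $G$ is
semi-simple and simply connected. In Sections
\ref{SectElem}--\ref{SectProofA} the field $k$ is infinite.}

We write $U_P$ for the unipotent radical of a parabolic subgroup $P$, and we
allow $P=G$. Over an affine base $U_P$ is isomorphic, as a scheme, to a
vector bundle. The scheme $\Par(G)$ of parabolic subgroups is smooth and
projective \cite[Exp.~XXVI, 2.5 and 3.5]{DG}.

An \emph{\'etale neighborhood} of a closed subscheme $D\subset V$ is an
\'etale morphism $V'\to V$ which is an isomorphism over $D$. Principal
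bundles over $V'$ and over $V-D$ can be glued along an isomorphism over
$V'-D$. If $V$ is noetherian and $D$ is affine, the same holds with the
spectrum of the completion along $D$ in place of $V'$. Both gluings are
equivalences of categories \cite{MB}.

\begin{defn}
Let $E$ be a principal $G$-bundle over $V$. A section $\alpha\in E(V-D)$ is
\emph{elementary along $D$} if there are an \'etale neighborhood $V'$ of $D$,
a section $s\in E(V')$, parabolic subgroups $P_1,\dots,P_r$ of $G_{V'}$ and
elements $u_i\in U_{P_i}(V'-D)$ such that
$$\alpha=s\,u_1\cdots u_r\quad\text{over }V'-D.$$
\end{defn}

This property is preserved by any pull-back. It involves only data of finite
presentation, so it spreads out from a localization to an open set.

\begin{lem}\label{GenericElem}
Let $V$ be a smooth affine variety, $0\ne g\in k[V]$ and $D=\{g=0\}$. Let $E$
be a principal $G$-bundle over $V$ and let $\alpha\in E(V-D)$. There is a
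closed nowhere dense subset $D_1\subset D$ such that $\alpha$, viewed over
$V-D_1$, is elementary along $D-D_1$.
\end{lem}

\begin{proof}
Let $A$ be the henselization of $V$ at a generic point of $D$. Let $F$ be its
fraction field and $\kappa$ its residue field. A rationally trivial bundle
over a discrete valuation ring is trivial \cite{Ni,Gu1}. So $\alpha=s\gamma$
with $s\in E(A)$ and $\gamma\in G(F)$.

Lift a pair of opposite minimal parabolic subgroups of $G_\kappa$ to a pair
$P^\pm\subset G_A$. We have $\hat A\cong\kappa[[t]]$, and $G_{\hat A}$ is
constant by Hensel's lemma. Let $G(\hat F)^+$ be the subgroup generated by
$U_{P^+}(\hat F)$ and $U_{P^-}(\hat F)$. Then
$$G(\hat F)=G(\hat A)\cdot G(\hat F)^+ .$$
Indeed, $G_\kappa$ is a product of Weil restrictions of absolutely simple
simply connected groups. For an isotropic factor the equality is
\cite[Fait 4.3 and Lemme 4.5]{Gi}. For an anisotropic factor every
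$\hat F$-point is integral, by the theorem of Bruhat, Tits and Rousseau (see
\cite{Gu1}).

The subgroup $G(\hat A)$ is open, and $U_{P^\pm}(F)$ is dense in
$U_{P^\pm}(\hat F)$. Hence there is a product $u$ of elements of
$U_{P^\pm}(F)$ with $\gamma u^{-1}\in G(\hat A)\cap G(F)=G(A)$. Spread this
decomposition out at each generic point of $D$, over pairwise disjoint open
subsets of $D$.
\end{proof}

\section{Three lemmas}

Call a finite scheme over a field $\kappa$ \emph{curvilinear} if its
geometric local rings have the form $\bar\kappa[z]/(z^m)$. If $\kappa$ is
infinite, such a scheme embeds in $\Aff^1_\kappa$, because the generators of
its algebra form a non-empty open subset of an affine space.

\begin{lem}\label{Embedding}
Let $A$ be a noetherian semi-local ring, $C$ a smooth affine $A$-curve and
$W\subset C$ a closed subscheme finite over $A$. Assume that each closed fibre
of the first infinitesimal neighborhood $W^{(1)}$ embeds in the affine line;
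this holds if the residue fields are infinite. Then an open neighborhood of
$W$ in $C$ has an \'etale map $\tau$ to $\Aff^1_A$ which is a closed immersion
on $W$ and satisfies $\tau^{-1}(\tau(W))=W$.
\end{lem}

\begin{proof}
Lift generators of the closed fibres of $W^{(1)}$ to a function $\tau$ on
$C$. By Nakayama's lemma $\tau$ embeds $W^{(1)}$. So $\tau$ is unramified
along $W$, and hence \'etale there. On the \'etale locus $W$ is open and
closed in $\tau^{-1}(\tau(W))$. Remove the remaining part of this preimage.
\end{proof}

The next lemma is a standard use of Bertini's theorem; compare
\cite[\S6.2]{Ce}.

\begin{lem}\label{Multisection}
Let $B$ be a noetherian semi-local $k$-algebra, $\bar B$ a quotient of $B$,
$Y$ a smooth projective $B$-scheme and $y\in Y(\bar B)$. There are a finite
\'etale $B$-algebra $B_1$, a $B$-homomorphism $B_1\to\bar B$ and a point of
$Y(B_1)$ which maps to $y$.
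\end{lem}

\begin{proof}
Decomposing $Y$ and $\bar B$, we may assume that $Y$ has constant relative
dimension $e$. Take $m$ large. In each closed fibre choose $e$ hypersurfaces
of degree $m$ which meet transversally and which contain the fibre of $y$.
That fibre is empty or a rational point, so this is possible by Bertini's
theorem. By Serre vanishing the equations lift to sections of
$\mathcal I_y(m)$. Their common zero scheme contains $y$, is proper over $B$,
and is \'etale along the closed fibres. It is therefore finite \'etale.
\end{proof}

\begin{lem}[Dilation]\label{Dilation}
Let $B$ be a domain over which $G$ is defined, and let $0\ne h\in B$. Let
$Q\in1+\tau B_h[\tau]$ and $\delta\in G(B_h[\tau]_Q)$ with $\delta(0)=1$. Then
for all large $N$
$$Q(h^N\tau)\in 1+hB[\tau],\qquad
\delta(h^N\tau)\in G\big(B[\tau]_{Q(h^N\tau)}\big).$$
\end{lem}

\begin{proof}
Choose finitely many generators of the $B$-algebra $B[G]$ which vanish on the
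unit section. Their values at $\delta$ have the form $\tau Q_j/Q^m$ with
$Q_j\in B_h[\tau]$. For large $N$ the substitution $\tau\mapsto h^N\tau$ makes
the coefficients of $Q-1$ and of all $\tau Q_j$ lie in $hB$.
\end{proof}

\section{Bundles over the projective line}\label{SectLine}

We use two known facts. Let $A$ be any semi-local ring, and let $\mathcal F$
be a principal bundle over $\Pro^1_A$ under a reductive $A$-group scheme.
\begin{itemize}
\item[(P1)] If the restriction of $\mathcal F$ to each closed fibre
$\Pro^1_\kappa$ is pulled back from $\kappa$, then $\mathcal F$ is pulled back
from $A$ \cite[Prop.~3.1]{CF}.
\item[(P2)] The pull-backs of $\mathcal F$ along any two sections of
$\Pro^1_A$ are isomorphic \cite[\S3]{CF}.
\end{itemize}
Both are recalled in \cite[\S2]{Li}. The hypothesis of (P1) holds if the
closed fibres of $\mathcal F$ are geometrically trivial. Indeed, the scheme
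of sections of such a fibre is a principal bundle over $\kappa$ whose
pull-back is that fibre.

\begin{lem}\label{Modification}
Let $A$ be a noetherian semi-local domain containing $k$, and let $G$ be
defined over $A$. Let $Z\subset\Aff^1_A$ be closed and finite over $A$. Let
$\mathcal F$ be a principal $G$-bundle over $\Pro^1_A$ with a section
$\sigma$ outside $Z$. Then there are
\begin{itemize}
\item[(a)] a closed subscheme $Y\subset\Aff^1_A$, finite \'etale over $A$ and
disjoint from $Z\cup\{0\}$;
\item[(b)] a trivial bundle $\mathcal F'$ over $\Pro^1_A$, identified with
$\mathcal F$ outside $Y$, such that $\sigma$ is elementary along $Y$ as a
section of $\mathcal F'$.
\end{itemize}
\end{lem}

\begin{proof}
Let $L\neq0$ be a finite \'etale $A$-algebra splitting $G$
\cite[Exp.~XXIV, 4.1]{DG}. Choose a generator $\theta$ of $L$. After adding a
suitable element of $k$, it embeds $Y=\Spec L$ as in (a). An open subset of
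$\Aff^1_L$ is an \'etale neighborhood of $Y$, and on it $Y$ is given by
$t=\tau-\theta$.

Consider a product of root elements
$$w=x_{a_1}(p_1)\cdots x_{a_r}(p_r),\qquad p_i\in L[t,t^{-1}].$$
Glue $\mathcal F|_{\Pro^1-Y}$ to the trivial bundle over this neighborhood,
with unit section $e$, by the rule $\sigma=ew$. In the resulting bundle
$\mathcal F_w$ the section $\sigma$ is elementary along $Y$.

Fix the roots $a_i$ and a bound for the exponents in the $p_i$. Then the
words $w$ are parametrized by an affine space $\mathbb A$ over $A$. A bundle
on the projective line over an algebraically closed field reduces to a maximal
torus. So it is trivial exactly when $H^1$ of its adjoint bundle twisted by
$\OO(-1)$ vanishes. Hence the locus $\mathbb A^0\subset\mathbb A$ where
$\mathcal F_w$ is geometrically trivial is open.

Let $\Omega$ be an algebraic closure of a residue field of $A$ at a maximal
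ideal, and let $y\in Y_\Omega$. The bundle $\mathcal F_\Omega$ has a section
$e'$ over $\Pro^1_\Omega-y$. Write $\sigma=e'\gamma$. The group
$G(\Omega((t)))$ is generated by root elements, since $G$ is simply connected.
Approximating their coefficients by Laurent polynomials, we find a word $w$
with $w\gamma^{-1}\in G(\Omega[[t]])$. Use this word at $y$, and zero
coefficients at the other points of $Y_\Omega$. Then $e'$ is a global section
of $\mathcal F_w$.

So for a long enough list of roots and a large enough bound, $\mathbb A^0$
meets every closed fibre of $\mathbb A$. The residue fields are infinite, so
there is a point $w\in\mathbb A^0(A)$. By (P1) the bundle $\mathcal F_w$ is
pulled back from $A$. It is trivial at infinity, hence trivial.
\end{proof}

\section{Nice triples and the smooth case}\label{SectTriples}

We use the following equating statement \cite[Prop.~5.1]{PSV}. Let $S$ be a
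regular semi-local irreducible scheme, and let $T\subset S$ be a connected
non-empty closed subscheme. Let $G_1,G_2$ be semi-simple simply connected
$S$-group schemes with an isomorphism over $T$. Then there are a finite
\'etale morphism $\tilde S\to S$, a section of it over $T$, and an isomorphism
$G_{1,\tilde S}\cong G_{2,\tilde S}$ which restricts to the given one along
that section.

\begin{prop}\label{Homotopy}
Let $A$ be the semi-local ring of a smooth variety at finitely many closed
points, and let $0\ne g\in A$. Let $E$ be a principal $G$-bundle over $A$,
let $\alpha\in E(A_g)$, and let $\Sigma\subset\Spec A_g$ be a finite set.
Then there are $s\in E(A)$, a monic polynomial $P\in A[\tau]$ and
$c\in G(\Pro^1_A-\{P=0\})$ such that
\begin{itemize}
\item[(1)] $P(0)\in gA^\times$, $c(\infty)=1$ and $\alpha=s\cdot c(0)$;
\item[(2)] over some open neighborhood of $\Sigma$ in $\Spec A$, the section
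$c$ of the trivial bundle is elementary along $\{P=0\}$.
\end{itemize}
\end{prop}

\begin{proof}
Put $U=\Spec A$, with closed points $y_i$. Spread $G,E,g,\alpha$ out over a
smooth affine variety $V$ of dimension $d$. Let $D=\{g=0\}$, and let
$D_1\subset D$ be given by Lemma \ref{GenericElem}. Thus $\dim D_1\le d-2$.
For each point of $\Sigma$ choose a closed specialization $z_j\in V-D$.

\emph{Step 1: a projection.} Embed $V$ in an affine space. Let
$\rho:V\to\Aff^{d-1}$ be given by general polynomials of degree $2$. We claim:
\begin{itemize}
\item[(i)] $\rho|_D$ is finite;
\item[(ii)] $\rho$ is smooth at each $y_i$ and at each point of
$D\cap\rho^{-1}(\rho(y_i))$;
\item[(iii)] $\rho(z_j)\notin\rho(D_1)$ for all $j$.
\end{itemize}
This is clear for $d\le1$. Otherwise we may check it over $\bar k$, since $k$
is infinite. The boundary of $D$ at infinity has dimension at most $d-2$. So
$d-1$ general quadratic forms have no common zero on it, which gives (i).
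Smoothness at the points $y_i$ is a dense open condition. For $v\ne y_i$, the
conditions that $\rho(v)=\rho(y_i)$ and that $d\rho_v$ is not surjective have
codimension $(d-1)+2>\dim D$. This gives (ii). For $v\in D_1$ the condition
$\rho(v)=\rho(z_j)$ has codimension $d-1>\dim D_1$. This gives (iii).

By (i) and (iii), $U^0=U-\rho^{-1}(\rho(D_1))$ is an open set containing
$\Sigma$.

\emph{Step 2: a curve.} Put $C=U\times_{\Aff^{d-1}}V$. Let $q:C\to V$ be the
projection, $\Delta$ the diagonal section and $Z=q^{-1}(D)$. Then $Z$ is finite
over $U$, and $C$ is a smooth $U$-curve along $Z\cup\Delta$. Over $U^0$ the map
$q$ sends $Z$ into $D-D_1$.

Semi-localize $C$ at the closed points of $Z\cup\Delta$, and let $S$ be the
connected component containing $\Delta$. Apply the equating statement to
$G_U\times_US$ and $q^*G$, with $T=\Delta$, and spread $\tilde S$ out. This
replaces $C$ by a smooth affine $U$-curve with the properties just listed and
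with an isomorphism $q^*G\cong G_U\times_UC$ which is the identity along
$\Delta$.

Apply Lemma \ref{Embedding} to $Z\cup\Delta$ and shrink $C$ accordingly. We
get an \'etale map $\tau:C\to\Aff^1_U$, and we may assume $\tau\circ\Delta=0$.
The scheme $Z$ is a finite relative Cartier divisor, so $\tau(Z)=\{P_Z=0\}$
for a monic polynomial $P_Z$. Pulling back the equality
$\tau^{-1}(\tau(Z))=Z$ along $\Delta$ shows that $P_Z(0)\in gA^\times$.

\emph{Step 3: gluing.} Glue $q^*E$ to the trivial bundle over
$\Pro^1_U-\tau(Z)$ by means of $q^*\alpha$. We get a bundle $\mathcal F$ with
a section $\sigma$ outside $\tau(Z)$. The pair $(\mathcal F,\sigma)$
restricts to $(E,\alpha)$ at $0$. Over $U^0$ the section $\sigma$ is
elementary along $\tau(Z)$, since $q^*\alpha$ is elementary along $Z$ there.

Let $Y=\{P_Y=0\}$, with $P_Y$ monic, and $\mathcal F'$ be given by Lemma
\ref{Modification}. Let $e$ be the global section of $\mathcal F'$ with
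$e(\infty)=\sigma(\infty)$. Put $P=P_ZP_Y$ and $s=e(0)$, and define $c$ by
$\sigma=ec$. These satisfy (1) and (2).
\end{proof}

It is enough to check property $(*)$ for semi-local rings at \emph{closed}
points: spread $G$ and $E$ out and specialize the given points. So part (1)
shows that \emph{smooth varieties have property $(*)$}.

\section{Moving the poles}\label{SectMoving}

In this section and the next, $X'\to X$ is a pencil modification and $\OO$ is
the semi-local ring of $X$ at finitely many closed points. Further, $E$ is a
principal $G$-bundle over $\OO$, and $\XX=X'\times_X\Spec\OO$.

Over the semi-local ring $\OO$ the ideal that is blown up is generated by two
elements. So $\XX$ is an integral closed subscheme of $\Pro^1_\OO$. Since
$\OO$ is normal, $\Gamma(\XX,\OO_\XX)=\OO$. As $E$ is affine, this gives
\begin{equation}\label{Sections}
E(\XX)=E(\OO).
\end{equation}
A closed fibre of $\XX$ is either finite or the whole fibre of $\Pro^1_\OO$.
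In the second case we call it a \emph{line}. Let $\Sigma$ be the set of
generic points of the lines. Let $S_0$ be the set of closed points of $\XX$
which lie in a finite closed fibre or at which $X'$ is not smooth. By
Definition \ref{DefPencil} the set $S_0$ is finite. A closed subscheme of
$\XX$ containing no line is finite over $\OO$.

\begin{prop}\label{Moving}
Let $\alpha\in E(K)$ be regular at the points of $S_0\cup\Sigma$. There are
an effective Cartier divisor $D\subset\XX$, finite over $\OO$ and disjoint
from $S_0$, and a section $\alpha_1\in\alpha\cdot RG(K)$ which is regular
outside $D$ and elementary along $D$.
\end{prop}

\begin{proof}
If there are no lines, take $D=\emptyset$. Assume that there are lines. The
locus where $\alpha$ is not regular is finite over $\OO$ and misses $S_0$.
Choose a coordinate $T$ on $\Pro^1_\OO$ such that this locus and $S_0$ lie in
$\Aff^1_\OO$. By the Chinese remainder theorem there is a monic polynomial
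$g\in\OO[T]$ of positive degree which vanishes on this locus and at no point
of $S_0$. Put $D_0=\XX\cap\{g=0\}$. It meets every line, and $X'$ is smooth at
its closed points.

Apply Proposition \ref{Homotopy} to $\alpha$, $g$, $\Sigma$ and the
semi-local ring of $X'$ at the closed points of $D_0$. Spread $s,P,c$ and the
relations (1) out over an open set $W\subset\XX$ containing $D_0$. Over some
open set $W^0\subset W$ containing $\Sigma$, the section $c$ is elementary
along $\{P=0\}$.

By homogeneous prime avoidance we may shrink $W$ so that
$W=\XX\cap\{H\ne0\}$ for a form $H$ of positive degree. Divide a power of $H$
by a power of the homogenization of $g$ of the same degree. This gives a
morphism $h:\XX\to\Pro^1$ such that, as sets,
$$h^{-1}(\infty)=D_0,\qquad h^{-1}(0)=\XX-W.$$
The scheme $\XX-D_0$ is affine, say $\Spec B$, and $W-D_0=\Spec B_h$. Apply
Lemma \ref{Dilation} to
$$Q=P/P(0),\qquad \delta(\tau)=c(0)^{-1}c(\tau),$$
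and fix a large $N$. For $\lambda\in k^\times$ put
$$\alpha_1=s\cdot c(\lambda h^N)=\alpha\cdot\delta(\lambda h^N).$$

Let $D\subset W$ be the pull-back of $\{P=0\}$ under the graph of
$\lambda h^N$. It is closed in $W$, and it misses $D_0$ because $P$ is monic.
It is also the closed subscheme of $\Spec B$ defined by
$Q(\lambda h^N)\in1+hB$. Since $W$ and $\Spec B$ cover $\XX$, the scheme $D$ is
closed in $\XX$. It misses $D_0$, so it contains no line. Thus $D$ is an
effective Cartier divisor, finite over $\OO$.

The first formula for $\alpha_1$ shows that it is regular on $W-D$. The second
shows that it is regular on $\Spec B-D$ and lies in $\alpha\cdot RG(K)$.

Only finitely many closed points of $\XX$ lie in $S_0$ or outside $W^0$. Those
outside $W-D_0$ are not on $D$. At each of the others $h$ is finite and
non-zero, so the point lies on $D$ for only finitely many $\lambda$. For a
suitable $\lambda$ we therefore have $D\cap S_0=\emptyset$ and
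$D\subset W^0$. Then $\alpha_1$ is elementary along $D$, by pull-back.
\end{proof}

\section{Proof of Theorem A}\label{SectProofA}

\begin{prop}\label{Cancel}
Let $D\subset\XX$ be an effective Cartier divisor, finite over $\OO$, whose
closed points lie on lines. If $\alpha\in E(\XX-D)$ is elementary along $D$,
then $\alpha\in E(\OO)\cdot RG(K)$.
\end{prop}

\begin{proof}
By (\ref{Sections}) we may assume $D\ne\emptyset$. Choose the coordinate $T$
so that $D\subset\Aff^1_\OO$, and write $D=\Spec\bar B$. Let $A$ be the
completion of $\XX$ along $D$. Over $\Spec A-D$ we have
$$\alpha=s\,u_1\cdots u_r,$$
where $s\in E(A)$, the $u_i$ are sections of $U_{P_i}$, and
$(P_i)\in\Par(G)^r(A)$.

\emph{Step 1: lifting the divisor.} The scheme $D$ is semi-local, so
$\mathcal I_D/\mathcal I_D^2$ has a generator. Lift it to $\OO[T]$ and add a
monic polynomial of large degree vanishing on $2D$. We get a monic polynomial
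$F_0$ which generates $\mathcal I_D\subset\OO_\XX$ near $D$. Put
$B=\OO[T]/(F_0)$. The closed points of $D$ lie on lines. Hence, for each
residue field $\kappa$ of $\OO$ at a maximal ideal, $D_\kappa$ is open and
closed in $\Spec B_\kappa$.

By Lemma \ref{Multisection} there are a finite \'etale $B$-algebra $B_1$ and
a $B$-homomorphism $B_1\to\bar B$ such that $(P_i|_D)$ lifts to
$\Par(G)^r(B_1)$. This homomorphism is surjective. By \'etaleness $D_\kappa$
is open and closed in $\Spec B_{1,\kappa}$, and the complement is curvilinear.
Embed the complement in $\Aff^1_\kappa$ away from $D_\kappa$. This gives a
generator of $B_{1,\kappa}$ equal to $T$ on $D_\kappa$.

Lift these generators, together with $T\in\bar B$, to one element of $B_1$. By
Nakayama's lemma it generates the finite free $\OO$-algebra $B_1$. Thus
$$B_1=\OO[T]/(F)$$
with $F$ monic, compatibly with the given embedding $D\subset\Aff^1_\OO$.

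Let $y$ be a closed point of $D$ and let $f$ be a local equation of $D$ at
$y$. Then $F=fw$ in $\OO_{\XX,y}$. On the line through $y$ the functions $F$
and $f$ vanish to the same finite order, so $w$ is a unit. Hence $F$ generates
$\mathcal I_D$ near $D$.

Let $\XX^+$ be the scheme-theoretic union of $\XX$ and all closed fibres of
$\Pro^1_\OO$. It coincides with $\XX$ near $D$. Therefore
$$\XX^+\cap\{F=0\}=D\sqcup D'$$
for a closed subscheme $D'$.

\emph{Step 2: lifting the unipotent elements.} Let $\tilde A$ be the $F$-adic
completion of $\OO[T]$. It maps onto $A\times A'$, where $A'$ is the
completion of $\XX^+$ along $D'$. The points of $\Par(G)^r$ over $A$ and over
$B_1$ agree over $\bar B=A/FA$. So they give a point over
$A\times_{\bar B}B_1=\tilde A/J$, where $J\subset F\tilde A$. The ring
$\tilde A$ is semi-local and $J$-adically complete, and $\Par(G)$ is smooth
and projective. Hence this point lifts to parabolic subgroups
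$\tilde P_i\subset G_{\tilde A}$.

Each $U_{\tilde P_i}$ is a vector bundle as a scheme. So we can choose
$\tilde u_i\in U_{\tilde P_i}(\tilde A_F)$ with image $(u_i,1)$ over
$A_F\times A'_F$.

\emph{Step 3: the bundle over the projective line.} Take the trivial bundle
over $\Pro^1_\OO-\{F=0\}$, with unit section $\sigma$, and the trivial bundle
over $\tilde A$, with unit section $\tilde s$. Glue them by the rule
$\sigma=\tilde s\,\tilde u_1\cdots\tilde u_r$, and call the result
$\mathcal E$. By construction
$$(\mathcal E,\sigma)|_\XX\cong(E_\XX,\alpha).$$

On a closed fibre of $\Pro^1_\OO$ contained in $\XX$, the bundle $\mathcal E$
is therefore pulled back from the residue field. Any other closed fibre misses
$D$. All $\tilde u_i$ restrict to $1$ on it, so $\mathcal E$ is trivial there.
By (P1) the bundle $\mathcal E$ is pulled back from $\OO$. Hence it has a
global section $e$ with $e(\infty)=\sigma(\infty)$. Write $\sigma=ec$, so that
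$c(\infty)=1$.

The generic point of $\XX$ is a point $a\in\Pro^1(K)$. It lies outside
$\{F=0\}$, because $\XX$ contains a line. Then $\alpha=e|_\XX\cdot c(a)$. Here
$e|_\XX\in E(\OO)$ by (\ref{Sections}), and $c(a)\in RG(K)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume that $\OO$ is a semi-local ring at closed points. Let
$\alpha\in E(K)$. Apply property $(*)$ to the semi-local ring of $X'$ at
$S_0\cup\Sigma$. After multiplication by an element of $RG(K)$, the section
$\alpha$ is regular at these points. Now apply Proposition \ref{Moving} and
then Proposition \ref{Cancel}.
\end{proof}

\section{Proof of Theorem \ref{MainSC}}\label{SectProofSC}

\begin{proof}
If $E_1$ and $E_2$ are isomorphic over $K$, then
$\underline{\mathrm{Iso}}(E_1,E_2)$ is a rationally trivial bundle under an
inner form of $G$. So it is enough to show that a rationally trivial bundle
$E$ is trivial. We may assume that $\OO$ is a semi-local ring at closed
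points.

\emph{Let $k$ be infinite.} The smooth variety $\widetilde X$ has property
$(*)$ by Section \ref{SectTriples}. By Theorem A, so does $X$. In particular
$E(\OO)\ne\emptyset$.

\emph{Let $k$ be finite.} The variety $X_{k(t)}$ has a pencil resolution. So
$E$ is trivial over the localization of $\OO[t]$ at the ideals
$\mathfrak m\OO[t]$, where $\mathfrak m$ runs over the maximal ideals of $\OO$.
Hence the pull-back of $E$ to $\Pro^1_\OO$ is trivial outside a closed
subscheme $Z$ finite over $\OO$. Enlarge $Z$ so that it contains the zero
section. Let $B$ be the semi-local ring of $\Pro^1_\OO$ at the closed points
of $Z$.

Take $n$ large. Choose a monic $\Psi\in\OO[y]$ of degree $n-1$ which is
irreducible modulo each maximal ideal. Choose a monic $\Phi\in B[y]$ of degree
$n$ which equals $y\Psi$ on the zero section and is irreducible at the other
closed points of $Z$. The $B$-algebra $B[y]/(\Phi)$ is finite \'etale. It
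spreads out to a smooth affine $\OO$-curve $C$, \'etale over $\Pro^1_\OO$. The
preimage $W\subset C$ of $Z$ is finite over $\OO$ and contains a section
$\Delta$, given by $y=0$ over the zero section.

The number of closed points of $W$ is bounded independently of $n$. In each
closed fibre, all points except the one on $\Delta$ have degree at least
$n-1$. A finite local subscheme of a smooth curve over a finite field embeds
in the affine line at any point with the same residue field. So for large $n$
Lemma \ref{Embedding} applies to $W$.

Glue $E_C$ to the trivial bundle over $\Pro^1_\OO-\tau(W)$. The resulting
bundle is $E$ along $\tau\circ\Delta$ and is trivial at infinity. By (P2), $E$
is trivial.
\end{proof}

\section{Proof of Theorem \ref{MainRed}}\label{SectReductive}

Now let $G$ be reductive. Let $A$ be a strictly henselian discrete valuation
ring over $\OO$, with fraction field $F$ and uniformizer $t$. Recall the
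Kottwitz homomorphism $\deg:G(F)\to\pi_1(G)(A)$. It is trivial on $G(A)$ and
sends $\lambda(t)$ to the class of the cocharacter $\lambda$. By the Cartan
decomposition it is determined by these properties, and so it is functorial
in $G$.

Let $E$ be a principal $G$-bundle over $\OO$ and let $\alpha\in E(K)$. For
$v\in\widetilde\XX^{(1)}$ let $A$ be the strict henselization at $v$, and write
$\alpha=s\gamma$ with $s\in E(A)$. The element $\deg\gamma$ does not depend on
$s$ and is Galois invariant. It is, by definition, the coefficient of $v$ in
$\dv(\alpha)$. For $c\in G(K)$ we have $\dv(\alpha c)=\dv(\alpha)+\dv(c)$. So
the class of $\dv(\alpha)$ in $\Cl_G(\widetilde\XX)$ depends only on $E$.

\begin{lem}\label{TorsionFree}
Let $R$ be a strict henselization of $\OO$ at a prime ideal. Then the group
$\Pic(\widetilde\XX_R)$ has no torsion.
\end{lem}

\begin{proof}
Let $\pi:X_{i+1,R}\to X_{i,R}$ be a step of the resolution, and let
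$\mathcal L$ be a torsion line bundle on $X_{i+1,R}$. A fibre of $\pi$ is
finite or a projective line, so $\mathcal L$ is trivial on it. Let
$\mathfrak m$ be the maximal ideal at the corresponding point of $X_{i,R}$.
The sheaves $\mathfrak m^j\mathcal L/\mathfrak m^{j+1}\mathcal L$ are quotients
of trivial vector bundles on the fibre, so their $H^1$ vanishes. By the theorem
on formal functions, $\mathcal L$ is trivial over a neighborhood of that
point. Since $\pi_*\OO=\OO$, the bundle $\mathcal L$ is the pull-back of a
torsion line bundle on $X_{i,R}$. Descending step by step, we reach
$\Pic(R)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainRed}]
Suppose that $E_1$ and $E_2$ have the same class. Then they have rational
sections $\alpha_1,\alpha_2$ with the same divisor. The isomorphism
$\alpha_1\mapsto\alpha_2$ is a rational section, with zero divisor, of the
bundle $\underline{\mathrm{Iso}}(E_1,E_2)$ under the inner form
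$\underline{\mathrm{Aut}}(E_1)$ of $G$. So it is enough to prove that a bundle
$E$ with a rational section $\alpha$ of divisor zero is trivial.

The quotient $E/G_{der}$ is a bundle under the torus $G/G_{der}$. The image of
$\alpha$ in it has divisor zero. So this image is regular in codimension one
on $\widetilde\XX$, hence on all of $\widetilde\XX$, and hence over $\OO$. Its
preimage in $E$ is a principal $G_{der}$-bundle containing $\alpha$. Since
$\pi_1(G_{der})\to\pi_1(G)$ is injective, we may assume that $G$ is
semi-simple.

Let $\mu$ be the kernel of $\rho:G^{sc}\to G$. The section $\alpha$ defines a
lift of $E_K$ to the trivial $G^{sc}_K$-bundle. We claim that this lift extends
to a lift of $E$ over $\OO$.

The scheme of isomorphisms between two lifts is a $\mu$-torsor, so it is
finite. Over a normal domain a rational isomorphism of lifts therefore extends
uniquely. Hence extensions that exist \'etale locally can be glued, and it is
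enough to prove the claim over a strict henselization $R$ of $\OO$. Let $K'$ be
the fraction field of $R$.

Over $R$ the group $G$ is split, $\mu=\prod_j\mu_{n_j}$, and $\alpha=s\gamma$
with $s\in E(R)$ and $\gamma\in G(K')$. We must extend the $\mu$-torsor
$\rho^{-1}(\gamma)$ to $R$. It is given by elements $f_j\in K'^\times$, taken
modulo $n_j$-th powers. Under the identification
$\pi_1(G)=\prod_j\mathbb Z/n_j$, the degree of $\gamma$ at a point $v$ of
codimension one is $(v(f_j))_j$. So the divisor of $f_j$ on the regular scheme
$\widetilde\XX_R$ is divisible by $n_j$. By Lemma \ref{TorsionFree} and the
equality $\Gamma(\widetilde\XX_R,\OO)=R$, we get
$f_j\in R^\times\cdot(K'^\times)^{n_j}$. This proves the claim.

Thus $E$ is induced from a rationally trivial $G^{sc}$-bundle over $\OO$. That
bundle is trivial by Theorem \ref{MainSC}, and so is $E$.
\end{proof}

\section{Examples}\label{SectExamples}

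The field $k$ is arbitrary in (1)--(6). If $X$ has a single non-smooth point,
we use only blow-ups that are isomorphisms away from it. Their ideals may be
specified near that point and extended as invertible ideals over the smooth
locus.

\begin{itemize}
\item[(1)] \emph{Smooth morphisms.} If $X$ has a pencil resolution, then so
does every variety smooth over $X$, by base change. This applies to each of
the varieties in (2)--(5).

\item[(2)] \emph{Determinantal cones.} Let $X$ be the variety of $2\times n$
matrices of rank at most one. Blowing up the ideal of one column gives the
total space of $\OO(-1)^{\oplus n}$ over $\Pro^1$, which is smooth.

\item[(3)] \emph{Compound $A$ singularities.} Let $V$ be a smooth affine
variety, and let each of $f_1,\dots,f_r\in k[V]$ define a smooth divisor. The
divisors may meet in any way and may coincide. Consider
$$X=\{xy=f_1\cdots f_r\}\subset\Aff^2\times V.$$
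The blow-up of $(x,f_1)$ has the charts $\{Ty=f_2\cdots f_r\}$ and
$\{xT'=f_1\}$, where $TT'=1$. Both are normal, and the second is smooth. The
non-smooth locus lies in $\{T=0\}$, so it is finite over $X$. Next blow up the
closed subscheme $\{T=f_2=0\}$, and continue. This covers the node $xy=zw$ and
the singularities $A_n$.

\item[(4)] \emph{Du Val singularities.} In the table we blow up $(z,w)$. The
chart $z=wT$ is the surface in the last column, and the blow-up is smooth at
all points outside this chart.
$$
\begin{array}{l|l|c|l}
\text{type}&\text{equation}&w&\text{chart } z=wT\\ \hline
E_7&z^2+x^3+xy^3&x&x^2+y^3+T^2x\quad(E_6)\\
E_6&z^2+x^3+y^2z&x&x^2+y^2T+T^2x\quad(D_5)\\
D_{2m+1}&z^2+x^2y+y^mz&y&x^2+T^2y+Ty^m\quad(D_{2m})\\
D_{2m}&z^2+x^2y+xy^m&y&x^2+T^2y+y^{m-1}x\quad(D_{2m-1})
\end{array}
$$
Here $m\ge2$. All these surfaces are smooth away from the origin, hence
normal. The chain ends at
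$z^2+x^2y+yz=(z+x^2)(y+z-x^2)+x^4$, which is $A_3$.

\item[(5)] \emph{Toric surface singularities.} Let $X$ be given by the cone
spanned by $(0,1)$ and $(n,-q)$, where $0<q<n$ are coprime. Its monoid of
characters is $M=\{(a,b): b\ge0,\ na\ge qb\}$. The graph of the character
$(0,1)$ has two charts, with monoids
$$M+\mathbb N(0,1)=\mathbb N^2,\qquad
M+\mathbb N(0,-1)=\{(a,b):a\ge0,\ na\ge qb\}.$$
The first chart is smooth. The second is a normal toric surface of index
$q<n$. By induction $X$ has a pencil resolution.

\item[(6)] \emph{Applications.} Let $\OO$ be a semi-local ring of any variety
in (1)--(5), and apply Theorem \ref{MainSC}. For $G=\mathrm{SL}_1(\Lambda)$,
with $\Lambda$ an Azumaya $\OO$-algebra, it says that a unit of $\OO$ which is
a reduced norm from $\Lambda_K$ is a reduced norm from $\Lambda$. For types
$G_2$, $F_4$ and $E_8$ it says that octonion algebras, Albert algebras and group
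schemes of type $E_8$ over $\OO$ are determined by their generic fibres.

\item[(7)] \emph{The divisor class can be non-zero.} Examples of this kind go
back to Ojanguren \cite{Oj}; see also \cite{DF}. Let $k$ be algebraically
closed of characteristic different from $2$. Let $X$ be the quotient of
$\mathbb G_m^2$, with coordinates $a,b$, by inversion. It has four singular
points of type $A_1$. The graph of $(a-a^{-1})/(b-b^{-1})$ is a pencil
resolution, as one sees \'etale locally from (3).

Let $\OO$ be the semi-local ring at the four singular points. There is an exact
sequence \cite{DF}
$$\Cl(\OO)\to\bigoplus_{\mathfrak m}\Cl(\OO_{\mathfrak m}^{sh})\to
H^2_{\text{\rm\'et}}(\OO,\mathbb G_m)\to H^2_{\text{\rm\'et}}(K,\mathbb G_m).$$
The second group has order $16$. The first is a quotient of
$\Cl(X)=H^1(\mathbb Z/2,k^\times\times\mathbb Z^2)$, which has order $8$. So
some class of order two in $H^2_{\text{\rm\'et}}(\OO,\mathbb G_m)$ dies over
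$K$. Torsion classes on an affine scheme are represented by Azumaya algebras
\cite{Ga}. This gives, for some $m$, a non-trivial $\mathrm{PGL}_m$-bundle over
$\OO$ which is trivial over $K$. By Theorem \ref{MainRed} its divisor class is
non-zero.

\item[(8)] \emph{A pencil resolution over $\bar k$ is not enough.} Let $\OO$ be
the local ring at the vertex of the real cone $x^2+y^2+z^2=0$. Let $\mathbb H$
be the Hamilton quaternions. The equation $\mathrm{Nrd}=-1$ defines a principal
$\mathrm{SL}_1(\mathbb H)$-bundle over $\OO$. It has a point over $K$, where $-1$
is a sum of two squares. It has no point over the residue field $\mathbb R$.
\end{itemize}

\begin{thebibliography}{PSV}

\bibitem[Ce]{Ce} K.~\v{C}esnavi\v{c}ius, \emph{Problems about torsors over
regular rings}, with an appendix by Y.~Zhao, arXiv:2201.06424.

\bibitem[CF]{CF} K.~\v{C}esnavi\v{c}ius, R.~Fedorov, \emph{Unramified
Grothendieck--Serre for isotropic groups}, J. Eur. Math. Soc.,
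doi:10.4171/JEMS/1725; arXiv:2311.08660.

\bibitem[DF]{DF} F.~DeMeyer, T.~Ford, \emph{Nontrivial, locally trivial Azumaya
algebras}, Contemp. Math. 124 (1992).

\bibitem[DG]{DG} M.~Demazure, A.~Grothendieck, \emph{Sch\'emas en groupes}
(SGA 3), Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[FP]{FP} R.~Fedorov, I.~Panin, \emph{A proof of the Grothendieck--Serre
conjecture on principal bundles over regular local rings containing infinite
fields}, Publ. Math. IH\'ES 122 (2015).

\bibitem[Ga]{Ga} O.~Gabber, \emph{Some theorems on Azumaya algebras}, in: The
Brauer group, Lecture Notes in Math. 844, Springer, 1981.

\bibitem[Gi]{Gi} P.~Gille, \emph{Le probl\`eme de Kneser--Tits}, Ast\'erisque
326 (2009).

\bibitem[GS]{GS} P.~Gille, A.~Stavrova, \emph{$R$-equivalence on reductive
group schemes}, preprint, 2021.

\bibitem[Gu1]{Gu1} N.~Guo, \emph{The Grothendieck--Serre conjecture over
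semilocal Dedekind rings}, Transform. Groups 27 (2022).

\bibitem[Gu2]{Gu2} N.~Guo, \emph{Grothendieck--Serre for quasi-split groups over
two-dimensional regular local rings}, arXiv:2611.29864.

\bibitem[Li]{Li} F.~Liu, \emph{The unramified Grothendieck--Serre conjecture},
arXiv:2609.20015.

\bibitem[MB]{MB} L.~Moret-Bailly, \emph{Un probl\`eme de descente}, Bull. Soc.
Math. France 124 (1996).

\bibitem[Ni]{Ni} Y.~Nisnevich, \emph{Espaces homog\`enes principaux
rationnellement triviaux et arithm\'etique des sch\'emas en groupes r\'eductifs
sur les anneaux de Dedekind}, C. R. Acad. Sci. Paris 299 (1984).

\bibitem[Oj]{Oj} M.~Ojanguren, \emph{A non-trivial locally trivial algebra},
J. Algebra 29 (1974).

\bibitem[Pa1]{Pa1} I.~Panin, \emph{On Grothendieck--Serre's conjecture
concerning principal $G$-bundles over reductive group schemes: II},
arXiv:0905.1423.

\bibitem[Pa2]{Pa2} I.~Panin, \emph{Proof of the Grothendieck--Serre conjecture
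on principal bundles over regular local rings containing a field}, Izv. Math.
84 (2020).

\bibitem[PSV]{PSV} I.~Panin, A.~Stavrova, N.~Vavilov, \emph{On
Grothendieck--Serre's conjecture concerning principal $G$-bundles over
reductive group schemes: I}, Compos. Math. 151 (2015).

\bibitem[Qu]{Qu} D.~Quillen, \emph{Projective modules over polynomial rings},
Invent. Math. 36 (1976).

\bibitem[Tu]{Tu} A.~Tursunbaev, \emph{The Colliot-Th\'el\`ene conjecture on the
isotropy of quadratic forms}, arXiv:2612.04284.

\end{thebibliography}

\end{document}
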